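# A short proof of Moncrief's parametrization of Teichmüller space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moncrief parametrized Teichmüller space by transverse traceless tensors, using a Monge–Ampère equation. Tam and Wan reproved this through a priori estimates of all orders. We give a proof that needs no estimate on any derivative of the solution. The inverse of Moncrief's map is a linear projection. One maximum principle shows that it is an injective immersion and that it controls the energy. A direct length–area argument shows that the energy is proper. The solvability of the equation and Teichmüller's theorem both follow.

## 1. Statement and background

Let $\Sigma$ be a closed connected oriented surface of genus $p\ge2$. Let $\mathcal M$ be the space of smooth metrics of scalar curvature $-1$, and let $\mathcal T=\mathcal M/\mathrm{Diff}_0$ be Teichmüller space. By Gauss–Bonnet, all metrics in $\mathcal M$ have the same area $A$.

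Fix $\rho\in\mathcal M$. Derivatives, traces, norms and integrals refer to $\rho$ unless marked otherwise, and $\|\cdot\|$ is the supremum norm. We use $\rho$ to view symmetric 2-tensors as self-adjoint endomorphisms, so $\rho$ itself becomes $I$. For a metric $\gamma$, however, $\gamma^{ab}$ denotes the inverse matrix, and $\mu_\gamma=\sqrt{\det(\gamma_{ab})}$.

Let $\mathcal K$ be the space of trace-free, divergence-free symmetric 2-tensors. For $z\in\mathcal K$, *Moncrief's equation* for a function $u$ is
$$
\Delta u-u+B=0,\qquad B=(1+2|\xi|^2)^{1/2},\qquad \xi=z-\nabla^2u+\tfrac12(\Delta u)I. \tag{M}
$$
A solution defines a metric $g$ by
$$
(1+B)g^{ab}=B\rho^{ab}-2\xi^{ab}. \tag{1}
$$

**Theorem.** *For every $z\in\mathcal K$, equation (M) has exactly one smooth solution, and this solution depends smoothly on $z$. Let $\Psi(z)\in\mathcal T$ be the class of the metric in $\mathcal M$ conformal to $g$. Then $\Psi:\mathcal K\to\mathcal T$ is a $C^\infty$ diffeomorphism.*

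This contains Theorems 5.1 and 6.1 of Tam and Wan [TW]. Their parameter $\tau<0$ is recovered by replacing $z$ with $|\tau|z$. As in [TW], we assume neither that $\mathcal T$ is a cell nor that the energy is proper.

### Earlier proofs

The theorem is due to Moncrief [M]. His proof uses Hamilton–Jacobi theory for the reduced Einstein equations, together with Teichmüller's theorem.

The most direct earlier proof I know is that of [TW], which removes both ingredients. It starts from Moncrief's existence result for small data and continues the solution using:

- a $C^0$ estimate;
- curvature, injectivity radius and diameter bounds for $g$;
- a gradient estimate for $\log B$, which gives a $C^2$ bound;
- $C^{2,\alpha}$ and higher estimates.

Separate arguments then show that $\Psi$ is injective, surjective and continuous, with continuous inverse.

There are also routes through other theories. With the dictionary of Bonsante–Seppi [BS], the solvability of (M) is a case of the equivariant Minkowski problem, solved by Barbot–Béguin–Zeghib [BBZ] using Gerhardt's barrier theorem. Bonsante–Mondello–Schlenker [BMS] prove a closely related diffeomorphism $\mathcal T\times\mathcal T\to T^*\mathcal T$, whose definition rests on the Labourie–Schoen theorem on minimal Lagrangian maps.

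### What is new

The contribution is the proof. It uses no continuation from small data, and of the four items above it keeps only the $C^0$ estimate. That estimate is recast as a linear statement, Lemma 2. In this form it also shows that the differential is invertible, a point not treated in [TW].

The required compactness is proved directly in Section 4. The usual proofs that the energy is proper [T, Theorem 3.2.4], [GW] use the collar lemma, Mumford's compactness theorem and a finiteness argument for mapping classes. Ours uses none of these.

Several ideas are borrowed:

- The plan of proving that an inverse map is injective and proper is Wolf's [W], from his parametrization with fixed domain.
- The splitting in Lemma 1 is the Oliker–Simon decomposition of Codazzi tensors [OS], written for their cofactor tensors. See also [FS, Lemma 3.3].
- The relation between the energy of a map and the distortion of its inverse is familiar from [AIMO].
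- Step 3 of Section 4 is Zassenhaus's commutator argument for Chuckrow's theorem [C].

All these steps are proved below.

### Standard facts used

We use uniformization, the invertibility of $1-\Delta$ on $C^\infty(\Sigma)$, and three standard descriptions of $\mathcal T$.

**(F1) Smooth structure** [T, Chapters 1–2]. The space $\mathcal T$ is a smooth manifold, and the projection $\mathcal M\to\mathcal T$ is smooth and has smooth local sections. By Riemann–Roch, $\dim\mathcal T=\dim\mathcal K=6p-6$.

**(F2) Harmonic gauge.** Each $t\in\mathcal T$ contains exactly one metric $s(t)\in\mathcal M$ for which $\mathrm{Id}:(\Sigma,s(t))\to(\Sigma,\rho)$ is harmonic [ES, H, S, SY]. The metric $s(t)$ depends smoothly on $t$. This is the implicit function theorem, since negative curvature makes the Jacobi operator invertible [EL].

This is the identification of $\mathcal T$ with $s(\mathcal T)$ that [TW] also uses, both to state and to prove the theorem.

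**(F3) Holonomy.** Let $\mathbb H$ be the hyperboloid of curvature $-\frac12$ in $\mathbb R^{2,1}$, let $G=SO_0(2,1)$, and let $\Gamma$ be the deck group of the universal cover $\widetilde\Sigma$. For $\gamma\in\mathcal M$, an isometry $F:(\widetilde\Sigma,\gamma)\to\mathbb H$ gives a *holonomy* $\theta:\Gamma\to G$, $\theta(a)=FaF^{-1}$. If holonomies $\theta_n$ of metrics $\gamma_n\in\mathcal M$ converge pointwise to an injective homomorphism $\theta$ with discrete image, then $[\gamma_n]$ converges in $\mathcal T$.

This is the description of $\mathcal T$ by Fuchsian representations [FM, §10.3]. For completeness, here is the usual reason. By Nielsen's theorem, $\theta$ comes from some pair $(\gamma,F)$. Choose a smooth compactly supported $\chi\ge0$ on $\widetilde\Sigma$ with $\sum_a\chi(a^{-1}x)=1$, and project
$$
\sum_{a\in\Gamma}\chi(a^{-1}x)\,\theta_n(a)F(a^{-1}x)
$$
radially to $\mathbb H$. The resulting maps are $\theta_n$-equivariant and converge smoothly to $F$ on compact sets. For large $n$ they induce metrics in $\mathcal M$ that converge to $\gamma$. These metrics have holonomy $\theta_n$, so they are isotopic to $\gamma_n$.

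## 2. The inverse map

Let $\mathcal S$ be the set of smooth symmetric tensors $S$ on $\Sigma$ with
$$
S>0,\qquad \det S=1,\qquad \operatorname{div}S=0.
$$
For a metric $\gamma$ and a function $u$, put
$$
S_\gamma^{ab}=\frac{\mu_\gamma}{\mu_\rho}\gamma^{ab},\qquad Pu=2\nabla^2u+(u-2\Delta u)I .
$$

**Lemma 1.**

*(a) The map $t\mapsto S_{s(t)}$ is a bijection from $\mathcal T$ to $\mathcal S$.*

*(b) The map $(u,z)\mapsto Pu-2z$ is a bijection from the set of pairs in $C^\infty(\Sigma)\times\mathcal K$ solving (M) to $\mathcal S$. For such a pair, $Pu-2z=S_g$.*

*Proof.* (a) The assignment $\gamma\mapsto S_\gamma$ identifies conformal classes with positive tensors of determinant one. Each conformal class contains exactly one element of $\mathcal M$. Let $\Gamma^c_{ab}$ be the Christoffel symbols of $\rho$. The tension field of $\mathrm{Id}:(\Sigma,\gamma)\to(\Sigma,\rho)$ is
$$
\frac1{\mu_\gamma}\partial_a(\mu_\gamma\gamma^{ac})+\gamma^{ab}\Gamma^c_{ab}
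=\frac1{\mu_\gamma}\Big(\partial_a(\mu_\rho S_\gamma^{ac})+\mu_\rho S_\gamma^{ab}\Gamma^c_{ab}\Big)
=\frac{\mu_\rho}{\mu_\gamma}(\operatorname{div}S_\gamma)^c .
$$
So the identity is harmonic exactly when $\operatorname{div}S_\gamma=0$. Now apply (F2).

(b) Since $\operatorname{Ric}=-\frac12\rho$, we have $\operatorname{div}\nabla^2u=d\Delta u-\frac12du$. Hence
$$
\operatorname{div}Pu=0,\qquad \operatorname{tr}Pu=2(1-\Delta)u.
$$
It follows that every divergence-free symmetric tensor $S$ is uniquely of the form $Pu-2z$ with $z\in\mathcal K$, namely
$$
u=\tfrac12(1-\Delta)^{-1}\operatorname{tr}S,\qquad z=\tfrac12(Pu-S). \tag{2}
$$

By the definition of $\xi$,
$$
Pu-2z=(u-\Delta u)I-2\xi .
$$
As $\xi$ is trace-free, this tensor has eigenvalues $u-\Delta u\pm\sqrt2|\xi|$. They are positive with product one exactly when $u-\Delta u=(1+2|\xi|^2)^{1/2}$, which is (M).

In that case (1) reads $(1+B)g^{ab}=(Pu-2z)^{ab}$. So $g$ is a metric, and $S_g$ is a positive multiple of $Pu-2z$. Both have determinant one, so they are equal. ∎

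Write $S(t)=S_{s(t)}$. Define $u(t)\in C^\infty(\Sigma)$ and $\Phi(t)\in\mathcal K$ by
$$
S(t)=Pu(t)-2\Phi(t). \tag{3}
$$
By (F2) and the linear formulas (2), both depend smoothly on $t$.

Lemma 1 says that the solutions of (M) are exactly the pairs $(u(t),\Phi(t))$, and that the metric $g$ of such a pair is conformal to $s(t)$. **It therefore suffices to prove that $\Phi:\mathcal T\to\mathcal K$ is a diffeomorphism.** The unique solution for $z$ is then $u(\Phi^{-1}(z))$, and $\Psi=\Phi^{-1}$.

## 3. The maximum principle

Call a symmetric tensor *nowhere definite* if there is no point at which it is positive definite or negative definite.

**Lemma 2.** *Let $v\in C^\infty(\Sigma)$ and $y\in\mathcal K$. If $Pv-2y$ is nowhere definite, then $\|v\|\le\sqrt2\,\|y\|$.*

*Proof.* At a maximum point of $v$, the eigenvalues $\lambda_1,\lambda_2$ of $\nabla^2v$ are nonpositive. The eigenvalues of $Pv$ are $v-2\lambda_2$ and $v-2\lambda_1$, and those of $2y$ are $\pm\sqrt2|y|$. So at that point
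$$
Pv-2y\ge(v-\sqrt2|y|)I .
$$
The left side is not positive definite, so $\max v\le\sqrt2\|y\|$. Apply the same argument to $(-v,-y)$. ∎

For $\gamma\in\mathcal M$, the energy of $\mathrm{Id}:(\Sigma,\gamma)\to(\Sigma,\rho)$ is
$$
E(\gamma)=\frac12\int_\Sigma\gamma^{ab}\rho_{ab}\,d\mu_\gamma=\frac12\int_\Sigma\operatorname{tr}S_\gamma .
$$

**Proposition 3.** *The map $\Phi$ is an injective local diffeomorphism, and*
$$
E(s(t))\le A\big(1+\sqrt2\,\|\Phi(t)\|\big). \tag{4}
$$

*Proof.* The difference of two elements of $\mathcal S$ is nowhere definite, because $S_1>S_2>0$ at a point would force $\det S_1>\det S_2$ there.

*Injectivity.* Suppose $\Phi(t_1)=\Phi(t_2)$. Lemma 2, applied to $S(t_1)-S(t_2)$, gives $u(t_1)=u(t_2)$. Thus $S(t_1)=S(t_2)$, and $t_1=t_2$ by Lemma 1(a).

*Energy bound.* Since $I=P1\in\mathcal S$, Lemma 2 applies to $S(t)-I=P(u(t)-1)-2\Phi(t)$. It gives $u(t)\le1+\sqrt2\|\Phi(t)\|$. This proves (4), because
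$$
E(s(t))=\int_\Sigma(1-\Delta)u(t)=\int_\Sigma u(t).
$$

*The differential.* Let a dot denote differentiation along a tangent vector $\dot t$ with $\dot\Phi=0$. Then $\dot S=P\dot u$ by (3). Differentiating $\det S=1$ gives $\operatorname{tr}(S^{-1}\dot S)=0$, so $\dot S$ is nowhere definite. Lemma 2 gives $\dot u=0$, and hence $\dot S=0$.

The variation of $\gamma=s(t)$ is therefore conformal, say $\dot\gamma=f\gamma$. The resulting variation of scalar curvature is $f-\Delta_\gamma f$. This must vanish, so $f=0$. Projecting $\dot\gamma=0$ to $\mathcal T$ gives $\dot t=0$. Thus $d\Phi$ is injective, and it is invertible by (F1). ∎

## 4. Bounded energy gives compactness

The next statement does not require the identity maps to be harmonic.

**Proposition 4.** *If $\gamma_n\in\mathcal M$ and $E(\gamma_n)$ is bounded, then a subsequence of $[\gamma_n]$ converges in $\mathcal T$.*

*Proof.* **Step 1: energy bounds the mean stretch.** For $\gamma\in\mathcal M$, put $\sigma=(\rho^{ab}\gamma_{ab})^{1/2}$. Then $|X|_\gamma\le\sigma|X|_\rho$ for every tangent vector $X$.

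As an endomorphism, $\gamma=(\mu_\gamma/\mu_\rho)S_\gamma^{-1}$. A $2\times2$ matrix of determinant one has the same trace as its inverse. So $\sigma^2=(\mu_\gamma/\mu_\rho)\operatorname{tr}S_\gamma$, and Cauchy–Schwarz gives
$$
\int_\Sigma\sigma\le\Big(\int_\Sigma\frac{\mu_\gamma}{\mu_\rho}\Big)^{1/2}\Big(\int_\Sigma\operatorname{tr}S_\gamma\Big)^{1/2}=\sqrt{2A\,E(\gamma)} . \tag{5}
$$

**Step 2: the holonomies subconverge.** Fix generators $a_1,\dots,a_m$ of $\Gamma$. Each $a_i$ is a translation of the hyperbolic plane $(\widetilde\Sigma,\rho)$. It is therefore the time-one map of a one-parameter group $a_i^r$ of $\rho$-isometries.

Fix a closed $\rho$-disc $D\subset\widetilde\Sigma$ whose radius is less than the injectivity radius of $(\Sigma,\rho)$. Let $L$ bound the $\rho$-speeds of all paths $r\mapsto a_i^rx$ with $x\in D$. Each $a_i^r$ preserves $\rho$-area, and each disc $a_i^rD$ embeds in $\Sigma$. Writing $d_\gamma$ for the distance on $(\widetilde\Sigma,\gamma)$, we get
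$$
\int_D d_\gamma(x,a_ix)\,d\mu_\rho(x)\le L\int_0^1\!\!\int_D\sigma(a_i^rx)\,d\mu_\rho(x)\,dr\le L\int_\Sigma\sigma .
$$
Sum over $i$ and use (5). There are points $x_n\in D$ and a constant $C$ independent of $n$ such that
$$
\sum_i d_{\gamma_n}(x_n,a_ix_n)\le C.
$$

Choose isometries $(\widetilde\Sigma,\gamma_n)\to\mathbb H$ sending $x_n$ to a fixed point $o$, and let $\theta_n$ be their holonomies. Every $\theta_n(a_i)$ lies in the compact set $\{W\in G: d(o,Wo)\le C\}$. After passing to a subsequence, $\theta_n$ converges pointwise to a homomorphism $\theta:\Gamma\to G$.

**Step 3: the limit is discrete and faithful.** For $U\in G$, let $N(U)$ be the Euclidean operator norm of $U-I$. If $N(U),N(V)\le\frac12$, then $U^{-1}$ and $V^{-1}$ have norm at most $2$. The identity
$$
UVU^{-1}V^{-1}-I=\big((U-I)(V-I)-(V-I)(U-I)\big)U^{-1}V^{-1}
$$
then gives
$$
N(UVU^{-1}V^{-1})\le8N(U)N(V). \tag{6}
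$$

Let $M\ge1$ bound the norms of all $\theta_n(a_i)^{\pm1}$. We claim that
$$
N(\theta_n(a))\ge\frac1{8M^2}\qquad\text{for all } n \text{ and all } a\ne1. \tag{7}
$$

Fix $n$. Since $\theta_n(\Gamma)$ is discrete, it has a nontrivial element $U$ with $N(U)$ least. Suppose $N(U)<1/(8M^2)$. For a generator $W=\theta_n(a_i)$, the conjugate $V=WUW^{-1}$ has $N(V)<\frac18$. By (6) and the minimality of $N(U)$, the elements $U$ and $V$ commute.

Commuting hyperbolic translations have the same axis, so $W$ preserves the axis of $U$. This holds for every generator. The distance to that axis therefore descends to an unbounded continuous function on the compact surface $\mathbb H/\theta_n(\Gamma)$. This contradiction proves (7).

Letting $n\to\infty$ in (7) shows that $\theta$ is injective and has discrete image. By (F3), $[\gamma_n]$ converges. ∎

## 5. Conclusion

**Proof of the Theorem.** By Proposition 3, $\Phi$ is a diffeomorphism onto a nonempty open subset of $\mathcal K$.

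Suppose $\Phi(t_n)\to z$. By (4), the energies $E(s(t_n))$ are bounded. By Proposition 4, a subsequence of $t_n$ converges to some $t\in\mathcal T$, and then $\Phi(t)=z$. So the image of $\Phi$ is also closed.

Since $\mathcal K$ is connected, $\Phi$ is a diffeomorphism onto $\mathcal K$. As shown at the end of Section 2, this proves the Theorem. ∎

The applications in [TW] follow at once, as do their higher-order bounds.

**Corollary.**

1. *(Teichmüller) $\mathcal T$ is diffeomorphic to $\mathbb R^{6p-6}$.*
2. *The energy $E\circ s$ is proper on $\mathcal T$. Moreover, there is $c=c(\rho)>0$ such that*
$$
c\|z\|\le E(s(\Psi(z)))\le A(1+\sqrt2\|z\|)\qquad\text{for all }z\in\mathcal K.
$$
3. *If $\|z\|\le\kappa$, the solution of (M) satisfies $\|\nabla^ku\|\le C(\kappa,k,\rho)$ for every $k\ge0$.*

*Proof.* Part 1 holds because $\dim\mathcal K=6p-6$. Part 3 holds because the solution is a smooth function on $\mathcal K\times\Sigma$ and closed balls in $\mathcal K$ are compact.

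In part 2, properness is Proposition 4 and the upper bound is (4). For the lower bound, let $S=Pu-2z$. Since $z$ is trace-free and divergence-free, $\int\langle Pu,z\rangle=0$. Also $S>0$, and $z$ has eigenvalues $\pm|z|/\sqrt2$. Hence
$$
2\int_\Sigma|z|^2=-\int_\Sigma\langle S,z\rangle\le\frac{\|z\|}{\sqrt2}\int_\Sigma\operatorname{tr}S=\sqrt2\,\|z\|\,E(s(\Psi(z))).
$$
All norms on $\mathcal K$ are equivalent, so the lower bound follows. ∎

The constants in part 3 come from compactness. The explicit intermediate estimate $B\le e^{C(1+\|z\|)}$ of [TW, Proposition 4.1] is neither needed nor reproved here.

## References

[AIMO] K. Astala, T. Iwaniec, G. Martin, J. Onninen, *Extremal mappings of finite distortion*, Proc. London Math. Soc. 91 (2005), 655–702.

[BBZ] T. Barbot, F. Béguin, A. Zeghib, *Prescribing Gauss curvature of surfaces in 3-dimensional spacetimes: application to the Minkowski problem in the Minkowski space*, Ann. Inst. Fourier 61 (2011), 511–591.

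[BMS] F. Bonsante, G. Mondello, J.-M. Schlenker, *A cyclic extension of the earthquake flow II*, Ann. Sci. Éc. Norm. Supér. 48 (2015), 811–859.

[BS] F. Bonsante, A. Seppi, *On Codazzi tensors on a hyperbolic surface and flat Lorentzian geometry*, Int. Math. Res. Not. (2016), no. 2, 343–417.

[C] V. Chuckrow, *On Schottky groups with applications to Kleinian groups*, Ann. of Math. 88 (1968), 47–61.

[EL] J. Eells, L. Lemaire, *Deformations of metrics and associated harmonic maps*, Proc. Indian Acad. Sci. Math. Sci. 90 (1981), 33–45.

[ES] J. Eells, J. H. Sampson, *Harmonic mappings of Riemannian manifolds*, Amer. J. Math. 86 (1964), 109–160.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FS] F. Fillastre, G. Smith, *A note on invariant constant curvature immersions in Minkowski space*, arXiv:1808.05201.

[GW] W. Goldman, R. Wentworth, *Energy of twisted harmonic maps of Riemann surfaces*, arXiv:math/0506212.

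[H] P. Hartman, *On homotopic harmonic maps*, Canad. J. Math. 19 (1967), 673–687.

[M] V. Moncrief, *Relativistic Teichmüller theory: a Hamilton–Jacobi approach to 2+1-dimensional Einstein gravity*, Surveys in Differential Geometry XII, International Press, 203–249.

[OS] V. Oliker, U. Simon, *Codazzi tensors and equations of Monge–Ampère type on compact manifolds of constant sectional curvature*, J. Reine Angew. Math. 342 (1983), 35–65.

[S] J. H. Sampson, *Some properties and applications of harmonic mappings*, Ann. Sci. Éc. Norm. Supér. 11 (1978), 211–228.

[SY] R. Schoen, S.-T. Yau, *On univalent harmonic maps between surfaces*, Invent. Math. 44 (1978), 265–278.

[T] A. J. Tromba, *Teichmüller Theory in Riemannian Geometry*, Birkhäuser, 1992.

[TW] L.-F. Tam, T. Y.-H. Wan, *On a fully nonlinear equation in relativistic Teichmüller theory*, arXiv:1905.02911.

[W] M. Wolf, *The Teichmüller theory of harmonic maps*, J. Differential Geom. 29 (1989), 449–479.
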